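\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\title{\bf Maximin Share Allocations for Factored Valuations and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive valuation is factored if each of its positive singleton values divides the next larger one. We prove that indivisible goods always admit an exact maximin share (MMS) allocation when all valuations are factored. This was known for chores, but only in special cases for goods. More generally, a single allocation gives her full MMS to every agent whose valuation is a lexicographic extension of a factored valuation, or of a valuation with values in a scaling of $\{0,1,d,d+1\}$ or $\{0,1,2,3,4\}$. These kinds of agents may be mixed freely, and any further agents may have arbitrary additive valuations. The result strictly extends a recent theorem of Teh, in which the factored values are limited to $\{0,1,2,2e\}$ and every agent must belong to the domain. For $n$ agents and $m$ goods the allocation is computed in $O(nm\log^2(2+m))$ time, and in $O(nm\log(2+m))$ time for factored instances.
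\end{abstract}

\section{Introduction}

When indivisible goods are shared among $n$ agents, the \emph{maximin share} (MMS) of Budish~\cite{budish} gives each agent a benchmark that depends only on her own valuation. It is the largest $t$ for which she could split the goods into $n$ bundles, each worth at least $t$ to her. An MMS allocation meets all $n$ benchmarks at once. For additive valuations there may be no such allocation~\cite{kpw}, even with three agents and nine goods~\cite{fst}. One can then settle for a fraction of the share~\cite{hz}, or ask which valuations rule out the failure. This paper concerns the latter question.

Teh~\cite{teh} recently proved existence when each agent's valuation has a lower part with values in a scaling of one of the sets
\begin{equation}\label{eq:families}
\{0,1,d,d+1\},\qquad \{0,1,2,2e\},\qquad \{0,1,2,3,4\}\qquad(d,e\in\mathbb Z_{\ge2}),
\end{equation}
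and each higher good is worth at least all less valuable goods together. Additive tradeoffs are thus confined to at most four positive values.

The second set in \eqref{eq:families} is \emph{factored}: each positive value divides the next. Factored valuations, such as those with values $1,2,6,12,60$, allow tradeoffs across any number of levels. Ebadian, Peters and Shah~\cite{eps} showed that a greedy rule computes the MMS of a factored valuation, but they obtained MMS allocations only for two subclasses. Garg, Huang and Segal-Halevi~\cite{ghs} settled all factored instances of chores. To our knowledge the case of goods has remained open. Do MMS allocations exist for all factored valuations of goods, and can such agents be served together with those covered by \eqref{eq:families}?

\subsection{Our Results}

The answer to both questions is yes. Say that a valuation has \emph{exact change} if, for each good $g$, every set of less valuable goods that is worth at least $g$ has a subset worth exactly $g$. Factored valuations have exact change, and so do their lexicographic extensions. Theorem~\ref{thm:main} constructs, for every additive instance, one allocation in which
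\begin{itemize}[itemsep=0pt]
\item each agent whose valuation has exact change, or lies in Teh's domain, receives her full MMS;
\item each other agent receives at least the value of the worst bundle in her own greedy partition.
\end{itemize}
This strengthens the main theorem of~\cite{teh} in two ways, with the same running time. The family $\{0,1,2,2e\}$ is replaced by all factored valuations, and an agent's exact guarantee no longer depends on any assumption about the other agents. It also gives a further positive case of Open Problem~6 in the survey~\cite{survey}.

The proof offers the goods, from least to most valuable, to a queue of agents. An agent who takes a good moves to the back. Each agent can secure the value of her greedy partition in this process, whatever the others do, and this settles valuations with exact change.

Most of the work concerns the first and third sets in \eqref{eq:families}, for which the greedy partition need not be optimal. The bundles removed in~\cite{teh} can ruin a factored agent, so they are not available to us. We show that an agent whose greedy partition falls short is of one of two kinds. She may accept a bundle so cheap that its removal lowers no greedy share. Otherwise her valuation has a rigid form, and she can be served inside the queue, either by one reserved good or as part of a team that pools its goods.

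\subsection{Related Work}

Exact MMS allocations are known for values in $\{0,1,2\}$~\cite{amns}, for a common pair of values~\cite{feige}, and for weakly lexicographic valuations and personalized pairs with integer ratio~\cite{eps}. Zhang~\cite{zhang} handles all personalized pairs. That theorem and ours are incomparable. Feige and Grinberg~\cite{fg} study exact MMS for many agents and a constant number of integer-valued types of goods.

The greedy rule is the longest-processing-time rule of Graham~\cite{graham}. Its worst bundle is always worth at least $3/4$ of the MMS~\cite{ckw}. The optimality of greedy rules for divisible sizes goes back to~\cite{cgj}. Our Lemma~\ref{lem:change} is the exchange argument of~\cite{eps}, stated under the hypothesis that it needs. Monotonicity of the sorted greedy loads is used for identical valuations in~\cite{ht}. Transferring the guarantee of a scheduling heuristic to agents with different valuations was done for chores by Huang and Segal-Halevi~\cite{hs}, and it underlies~\cite{ghs}.

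We use the standard reduction to ordered instances~\cite{bl,bk} and the pigeonhole and merging arguments behind valid reductions~\cite{gt}. Moving a bundle to later ranks for as long as someone accepts it comes from~\cite{heidari,teh}. From~\cite{teh}, our existence proof uses one result, a partition criterion restated as Lemma~\ref{lem:criterion}. Teh's algorithm is used only for the running time.

\section{Preliminaries}

There are $n$ agents and a set $G$ of $m$ goods. Agent $i$ has a nonnegative additive valuation $v_i$. A \emph{$k$-partition at $t$} of a set $U$ is a partition into $k$ bundles, each worth at least $t$. The largest such $t$ is $\MMS_k(v,U)$, and agent $i$'s share is $\mu_i=\MMS_n(v_i,G)$. We write $[g]=\{1,\dots,g\}$.

\paragraph{Ordered instances.}
Sort each agent's values separately, and identify goods with ranks, so that $v(1)\ge v(2)\ge\cdots$ for every agent. An allocation of ranks is converted by letting the owners of ranks $1,2,\dots$ pick, in turn, a favorite remaining original good. No agent loses value~\cite{bl,bk}. We renumber the remaining goods after each removal, and append worthless goods whenever a later rank is mentioned.

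Write $B\preceq C$ if $|B\cap[g]|\le|C\cap[g]|$ for all $g$. In that case the $j$-th good of $U\setminus B$ is worth at least the $j$-th good of $U\setminus C$, for every $j$. A \emph{copy} of a bundle is a bundle with the same multiset of values.

\paragraph{The valuation domain.}
\begin{definition}
A good $g$ has \emph{exact change} if every set of later goods worth at least $v(g)$ has a subset worth exactly $v(g)$. A valuation has exact change if all its goods do.
\end{definition}

For example, suppose that each positive value, apart from the smallest, is either a multiple of the next smaller value or at least the total value of all less valuable goods. Then $v$ has exact change. To see this, fix a positive good $g$, and follow the values downward from $v(g)$ for as long as each is a multiple of the next. Let $H$ be the last value of this run. The goods below the run total at most $H$. Let $C$ be a set of later goods with $v(C)\ge v(g)$. If its goods in the run total at least $v(g)$, adding them from largest to smallest hits $v(g)$ exactly, by divisibility. Otherwise they total at most $v(g)-H$, so $v(C)=v(g)$.

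\begin{definition}[\cite{teh}]
A valuation is a \emph{lexicographic extension} of its \emph{lower part}, the goods up to some value, if each higher good is worth at least the total value of all strictly less valuable goods. The class $\cL$ consists of the lexicographic extensions of lower parts whose values, after positive scaling, lie in one of the sets in \eqref{eq:families}.
\end{definition}

Deleting goods preserves membership in $\cL$. Every higher good has exact change: a set of later goods either contains a good of the same value or is worth at most that value.

\paragraph{The greedy share.}
The greedy rule starts with $k$ empty bundles and adds goods $1,2,\dots$, each to a bundle of least value, or \emph{load}. Let $x_1(g)\ge\dots\ge x_k(g)$ be the loads after good $g$. They do not depend on how ties are broken. With $x_0=\infty$, we have
\begin{equation}\label{eq:rec}
x_r(g)=\min\bigl\{x_{r-1}(g-1),\ \max\{x_r(g-1),\ x_k(g-1)+v(g)\}\bigr\}.
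\end{equation}
The least final load is the \emph{greedy share} $\gamma_k(v,U)\le\MMS_k(v,U)$. By \eqref{eq:rec}, it cannot decrease when values in the sorted list increase.

\section{The Algorithm}\label{sec:alg}

Each agent has a fixed target: $t_i=\mu_i$ if $v_i\in\cL$, and $t_i=\gamma_n(v_i,G)$ otherwise. Suppose that $k\ge2$ agents and goods $U$ remain. \emph{Block} $j$ consists of the ranks $(j-1)k+1,\dots,jk$. Our basic bundle is
\[
T_q=\{k,2k,\dots,(q-1)k\}\cup\{(q-1)k+1\},
\]
which takes the last good of each of the first $q-1$ blocks and the first good of block $q$. For $j<q$, let $T_q^j$ be obtained from $T_q$ by replacing the last good of block $j$ with its first good.

The \emph{chain} $\cC_q$ is a sequence of bundles starting at $T_q$. At each step, take the last good of the bundle that lies outside its run of consecutive ranks ending at $(q-1)k+1$, and move that good one rank later. The chain decreases in $\preceq$ and ends at $R_q$, the last $q$ ranks of $[(q-1)k+1]$.

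Fix an agent with valuation $v$ and target $t$. A bundle $B$ is \emph{acceptable} if $v(B)\ge t$, and \emph{safe} if $U\setminus B$ has a $(k-1)$-partition at $t$. If $C$ is safe, so are its copies and all $B\preceq C$. A member of a chain is \emph{tight} if it is the last member or its successor is unacceptable. We call the agent
\begin{itemize}
\item \emph{greedy} if $t\le\gamma_k(v,U)$;
\item \emph{ready}, with \emph{final block} $q$, if $T_q$ is acceptable and every tight member of $\cC_p$ is safe for all $p\le q$;
\item \emph{critical}, with final block $q$ and \emph{residue} $\zeta\in[k-1]$, if the following hold:
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
\item every $T_p$ and every $T_q^j$ is safe, and some $T_q^j$ is acceptable;
\item $\gamma_k(v,[(q-1)k])+v((q-1)k+\zeta)\ge t$;
\item for $\zeta<h\le k$, every set that contains $h$ goods of each of the first $q-1$ blocks and the first $h$ goods of block $q$ has an $h$-partition at $t$.
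\end{enumerate}
\end{itemize}

\begin{lemma}\label{lem:kinds}
If $v\in\cL$ and $t\le\MMS_k(v,U)$, then the agent is greedy, ready or critical.
\end{lemma}

The proof is in Appendix~\ref{app}. Each agent receives one label that applies to her, and agents outside $\cL$ are always labeled greedy.

\paragraph{The queue.}
The agents stand in positions $1,\dots,k$. Goods are offered in \emph{decreasing} order of rank. Each good is offered along the queue from the front. The first agent to accept takes it and moves to the back, and a good declined by all is set aside. An agent \emph{follows her loads} if, in position $r$, she accepts good $g$ exactly when her own greedy loads satisfy $x_r(g)>x_r(g-1)$.

The queue is run when nobody is labeled ready. For each $q$, list the critical agents with final block $q$ in order of their residues $\zeta_1\le\zeta_2\le\cdots$. \emph{Reserve} the $r$-th good of block $q$ for the $r$-th of them. Let $h$ be the largest $r$ with $\zeta_r<r$, or $0$ if there is none. The first $h$ agents on the list form a \emph{team}.

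All critical agents start ahead of all greedy agents. Greedy agents follow their loads throughout. Outside her first $q-1$ blocks, a critical agent accepts her reserved good and nothing else. Within those blocks she accepts every offer if she is in a team, and follows her loads otherwise.

\begin{algorithm}[ht]
\caption{Allocation to $k$ agents with fixed targets}\label{alg}
\begin{algorithmic}[1]
\State If $k=1$, give all goods to the agent and stop. Otherwise label the agents.
\If{some agent is labeled ready}
\State Let $q$ be the least final block of a ready agent.
\State Give the last member of $\cC_q$ acceptable to a ready agent to such an agent; recurse on the rest.
\ElsIf{all agents are critical and have the same final block $q$}
\State Give one agent a bundle $T_q^j$ that she accepts; recurse on the rest.
\Else
\State Run the queue. Recurse on each team, with the goods that its members took.
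\State Assign the goods set aside arbitrarily.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Every instance with nonnegative additive valuations has an allocation that gives each agent $i$ at least $\gamma_n(v_i,G)$, and at least $\mu_i$ if $v_i$ has exact change or belongs to $\cL$. In particular, every factored instance has an exact MMS allocation.

Such an allocation can be computed in $O(nm\log^2(2+m))$ time and $O(nm)$ space. If all valuations have exact change, $O(nm\log(2+m))$ time suffices.
\end{theorem}

\paragraph{All three kinds of agents occur.}
Two agents with the factored values $6,3,3,1,1,1,1$ have MMS $8$ and are greedy. The rule of~\cite{teh} removes $6+3$ and leaves only $7$. The queue produces the ranks $\{1,5,6\}$ and $\{2,3,4,7\}$, each worth $8$. Two agents with values $3,3,2,2,2$ have MMS $6$ and greedy share $5$. They are ready, and $\cC_3$ ends at the three twos. Four agents with values $4,4,4,3,3,3,3,2,2,2,2$ have MMS $8$ and greedy share $7$, and accept no $T_q$. They are critical.

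\section{Preserving the Targets}

We first show that the greedy share is exact under exact change. We then show that it can be obtained in the queue and that it survives the removals made by the algorithm.

\subsection{Greedy Partitions and Exact Change}

\begin{lemma}\label{lem:change}
Suppose that goods $1,\dots,s$ have exact change and that $U$ has a $k$-partition at $t$. Then every greedy assignment of $[s]$ extends to a $k$-partition at $t$. Hence $\gamma_k(v,U)=\MMS_k(v,U)$ if $v$ has exact change.
\end{lemma}
\begin{proof}
Let $(P_1,\dots,P_k)$ be a partition at $t$ that agrees with the greedy assignment on $[g-1]$, where $g\le s$. Suppose that the greedy rule puts $g$ in bundle $a$, while $g\in P_b$ with $b\ne a$. Let $C=P_a\setminus[g]$.

If $v(C)\ge v(g)$, exchange $g$ for a subset of $C$ of equal value. Otherwise exchange $g$ for all of $C$. Then bundle $a$ gains value, and bundle $b$ is worth at least
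\[
v(P_b\cap[g-1])+v(C)\ge v(P_a\cap[g-1])+v(C)=v(P_a)\ge t.
\]
In both cases we obtain a partition at $t$ that agrees on $[g]$.
\end{proof}

\subsection{Guarantees in the Queue}

\begin{lemma}\label{lem:queue}
Suppose that exactly the goods in $[g]$ remain to be offered. Whatever her position, and whatever the other agents do,
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item an agent who follows her loads obtains value at least $\gamma_k(v,[g])$ from these goods;
\item an agent who accepts every offer obtains a good from each block contained in $[g]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we show by induction on $g$ that from position $r$ she obtains at least $x_r(g)$. This is clear for $g=0$. For $g\ge1$ there are three cases.
\begin{itemize}[itemsep=0pt]
\item Someone ahead of her takes $g$. She moves to position $r-1$, and $x_{r-1}(g-1)\ge x_r(g)$ by \eqref{eq:rec}.
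\item She is offered $g$ and declines. She stays in position $r$, and $x_r(g-1)\ge x_r(g)$.
\item She accepts $g$ and moves to position $k$. Since $x_r(g)>x_r(g-1)$, \eqref{eq:rec} gives $v(g)+x_k(g-1)\ge x_r(g)$.
\end{itemize}
For (b), each good that she does not receive is taken by someone ahead of her and moves her forward. This happens at most $k-1$ times in a row.
\end{proof}

Lemmas~\ref{lem:change} and~\ref{lem:queue}(a) already prove existence when all valuations have exact change. The remaining steps bring in the agents of $\cL$.

\subsection{Removals That Keep Every Greedy Share}

\begin{lemma}\label{lem:keep}
For every ordered valuation $v$, all $k\ge2$ and $q\ge1$, and every $B\preceq T_q$, we have $\gamma_{k-1}(v,U\setminus B)\ge\gamma_k(v,U)$.
\end{lemma}
\begin{proof}
By monotonicity we may take $B=T_q$. Let $x$ denote the loads of the greedy run on $U$ with $k$ bundles, and $y$ those of the run on $U\setminus T_q$ with $k-1$ bundles. We claim that $y_r\ge x_r$ for all $r\le k-1$ after each of the first $q-1$ blocks.

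Suppose that this holds at the start of such a block, whose values are $w_1\ge\dots\ge w_k$. Write $x(s)$ and $y(s)$ for the loads after $s$ goods of the block. For $s\le k-1$ the two runs receive the same goods. Since $y_{k-1}\ge x_{k-1}\ge x_k$, applying \eqref{eq:rec} repeatedly gives
\begin{equation}\label{eq:same}
y_r(s)\ge x_r(s)\qquad(r,s\le k-1).
\end{equation}
We now prove by induction on $s$ that
\begin{equation}\label{eq:ahead}
y_r(s)\ge x_r(s+1)\qquad(1\le r\le s\le k-1).
\end{equation}
By \eqref{eq:rec}, $y_r(s)$ is the minimum of two terms. The first is infinite if $r=1$, and otherwise satisfies $y_{r-1}(s-1)\ge x_{r-1}(s)\ge x_r(s+1)$. For the second, note that $x_k(s)\le x_{k-1}(s-1)$ and $w_{s+1}\le w_s$. So the loads created by steps $s$ and $s+1$ of the first run are both at most $x_{k-1}(s-1)+w_s$. Together with \eqref{eq:same}, this gives
\[
x_r(s+1)\le\max\{x_r(s-1),\,x_{k-1}(s-1)+w_s\}\le\max\{y_r(s-1),\,y_{k-1}(s-1)+w_s\},
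\]
which is the second term. This proves \eqref{eq:ahead}, and the case $s=k-1$ proves the claim.

Good $(q-1)k+1$ goes to the first run only. After it, $y_r\ge x_{r+1}$ for all $r\le k-1$, by \eqref{eq:rec}. All later goods go to both runs, and \eqref{eq:rec} preserves these inequalities. At the end, $y_{k-1}\ge x_k$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $k$ that Algorithm~\ref{alg} meets all targets whenever every agent satisfies
\begin{equation}\label{eq:inv}
t_i\le\gamma_k(v_i,U),\qquad\text{or}\qquad v_i\in\cL\ \text{ and }\ t_i\le\MMS_k(v_i,U).
\end{equation}
The initial targets satisfy \eqref{eq:inv}. By Lemma~\ref{lem:change}, they equal $\mu_i$ also for agents with exact change. The case $k=1$ is trivial. For $k\ge2$, Lemma~\ref{lem:kinds} provides the labels.

Suppose that some agent is ready. The chosen bundle $B$ exists, because the ready agent who determines $q$ accepts $T_q$. It is tight for every ready agent, and $q$ is at most her final block, so it is safe for her. Since $B\preceq T_q$, it is safe for every critical agent by (C1). Every greedy agent stays greedy by Lemma~\ref{lem:keep}. Thus \eqref{eq:inv} holds for the other $k-1$ agents.

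If all agents are critical with the same final block, (C1) provides the chosen bundle and makes it safe for everyone.

In the remaining case the queue is run. Greedy agents meet their targets by Lemma~\ref{lem:queue}(a). Each critical agent receives her reserved good. Indeed, while she waits for it, everyone who accepts a good moves behind her. So the agents ahead of her are critical agents still waiting for their own reserved goods, and they decline hers.

Consider the list of critical agents with final block $q$. If its $r$-th agent is outside the team, then $r\le\zeta_r$. Her reserved good is then worth at least her value for rank $(q-1)k+\zeta_r$, and she meets her target by Lemma~\ref{lem:queue}(a) and (C2).

The $h$ team members all have residue at most $\zeta_h<h$. Together they hold the first $h$ goods of block $q$ and, by Lemma~\ref{lem:queue}(b), at least $h$ goods of each earlier block. By (C3), each member has an $h$-partition of these pooled goods at her target. Moreover $h<k$, since otherwise the previous case would apply. The induction hypothesis therefore serves the team.

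The bounds on time and space are proved in Section~\ref{sec:time}.
\end{proof}

\section{Efficient Implementation}\label{sec:time}

We count arithmetic operations and comparisons. Assume $n\le m$, since otherwise all targets are zero. We use two algorithmic results of Teh~\cite[Theorem~3.1 and Section~5]{teh}. Membership in $\cL$, and the shares of the agents in $\cL$, can be computed in $O(nm\log(2+m))$ time. When all agents lie in $\cL$, any targets $t_i\le\mu_i$ can be met in $O(nm\log^2(2+m))$ time and $O(nm)$ space. Exact change never has to be tested.

Store an agent's loads in a balanced search tree with rank queries. Her greedy run then takes $O(\log(2+m))$ time per good. Undoing it one step at a time supplies $x_r(g)$ and $x_r(g-1)$ in the order that the queue needs. One run of the queue thus costs $O(nm\log(2+m))$. We begin with one greedy run per agent. If all valuations have exact change, everyone is greedy and a single run of the queue finishes the allocation.

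In general, there are at most $n$ removals for ready agents. An agent once labeled greedy stays greedy. Any other agent can be labeled in $O(m/k+\log(2+m))$ time by following Appendix~\ref{app}. Inspect the first and last goods of her higher blocks. If a higher class ends inside a block, she is ready. Otherwise locate the ends of her at most four positive lower classes by binary search. The greedy run on her lower part can be evaluated from these counts in constant time. Its goods of normalized value at least two form only $O(1)$ nonconstant blocks and leave only $O(1)$ distinct loads, and the ones are then distributed by division.

Values decrease along $\cC_q$. Binary search, first for the moving good and then for its rank, finds the required member in $O(kq\log(2+m))$ time. The removed bundles have total size at most $m$, and renumbering costs $O(m)$ per removal. Hence all these rounds take $O(nm\log(2+m))$ time.

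The remaining recursive calls involve only agents of $\cL$. They concern either an instance in which everyone is critical, or disjoint teams with disjoint goods. Running Teh's algorithm on them takes $O(nm\log^2(2+m))$ time in total. Converting ranks back to goods takes $O(nm)$ time, and all data fit in $O(nm)$ space.

\section{Discussion}

Divisibility removes the need for any bound on the number of values among which an agent makes additive tradeoffs. Such agents can also share goods with agents whose greedy partitions are not optimal, because the queue lets each group secure its guarantee without regard to the others.

Our theorem does not cover every known exact domain. We have not been able to include all the personalized pairs of Zhang~\cite{zhang}. For two agents with values $5,5,5,3,3,3,3,3$, the MMS is $15$, the greedy share is $14$, and no $T_q$ is acceptable. The only acceptable $T_q^j$ are worth $16$ and are unsafe, so Lemma~\ref{lem:kinds} does not extend to these values. We leave open whether arbitrary two-valued agents can be mixed with factored agents. We also do not know whether the higher goods in $\cL$ need only have exact change, in place of the lexicographic condition.

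\appendix
\section{Proof of Lemma~\ref{lem:kinds}}\label{app}

Throughout, $k\ge2$ and $U$ has a $k$-partition at $t$. In Sections~\ref{app:removal} and~\ref{app:lower} there are no higher goods, and the values lie in one of the sets in \eqref{eq:families}. All bundle values are then integers, so we round $t$ up to an integer. A good is \emph{large} if it is worth at least two.

\subsection{A Removal Lemma}\label{app:removal}

\begin{lemma}[{Teh~\cite[Lemma~A.5]{teh}}]\label{lem:criterion}
Let all values lie in $\{0,1,2,3,4\}$, and let $P,Z,Y,A$ count the goods worth at least $1,2,3,4$, respectively. For integers $k\ge1$ and $t\ge0$, a $k$-partition at $t$ exists if and only if $P+Z+Y+A\ge kt$ and every applicable inequality below holds, where $J$ is an integer:
\[
\begin{array}{ll@{\qquad\quad}ll}
t=2J-1:& P+Y\ge kJ, & t=4J-3:& P\ge kJ,\\
t=3J-2:& P+A\ge kJ, & t=4J-2:& P+Z\ge2kJ,\\
t=3J-1:& P+Z+A\ge2kJ, & t=4J-1:& P+Z+Y\ge3kJ.
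\end{array}
\]
\end{lemma}

\begin{lemma}\label{lem:removal}
Suppose that the goods in $I=[(q-1)k+1]$ are all large. If $B\subseteq I$, $|B|=q$, $B\preceq T_q$ and $v(B)\le t$, then $B$ is safe.
\end{lemma}
\begin{proof}
Fix a $k$-partition at $t$. One of its bundles, $P_1$, contains at least $q$ goods of $I$. If all goods of $I$ have the same value, $P_1$ contains a copy of $B$ and we are done.

Suppose that $I$ has two values. Let $A\le(q-1)k$ goods have the higher one, and let $a$ of these lie in $B$. Since $B\preceq T_q$, we have $a\le A/k$. If $P_1$ has at least $a$ such goods, then it contains $q$ goods that are, in order, at least as valuable as those of $B$, so $B$ is safe. Otherwise $P_1$ has more than $q-a$ goods of the lower value, and another bundle $P_2$ has at least $a$ goods of the higher value. Then $P_1\cup P_2$ contains a copy of $B$. The rest of this union is worth at least $2t-v(B)\ge t$ and serves as one bundle, so $B$ is safe.

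Otherwise $I$ has the values $4,3,2$. In the notation of Lemma~\ref{lem:criterion}, $A<Y\le(q-1)k<Z\le P$. The corresponding counts in $B$ are $q,q,y,a$, where $y\le Y/k$ and $a\le A/k$. After removing $B$, the counts $P,Z,Y,A$ are therefore at least $k-1$ times $q-1,q-1,y,a$, respectively.

Each inequality of Lemma~\ref{lem:criterion} has the form $W\ge k\tau$. Let $w$ be the contribution of $B$ to $W$, and let $\epsilon\le2$ be the number of terms of $W$ among $P$ and $Z$. Then $W-w\ge(k-1)(w-\epsilon)$. Suppose that the inequality fails after the removal, so that $W-w<(k-1)\tau$. Then $w-\epsilon<\tau<w$, which forces
\[
\epsilon=2,\qquad w=\tau+1,\qquad W=k\tau.
\]
This is impossible for total value, since $v(B)\le t$. It is impossible for $P+Z$, since $w=2q$ and $\tau=2J$ are both even. Two inequalities remain.

For $W=P+Z+A$ and $t=3J-1$, we have $2q+a=2J+1$, so $q\le J$. From $v(B)=2J+1+y\le t$ we get $y\le J-2$. Total value gives $Y\ge kt-W=k(J-1)$. As $Y\le k(q-1)$, it follows that $q=J$ and $Y=k(q-1)$. Then $I$ contains only one good worth two, so $y\ge q-1=J-1$, a contradiction.

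For $W=P+Z+Y$ and $t=4J-1$, we have $2q+y=3J+1$ and $y\le q$, so $q>J$. By Lemma~\ref{lem:criterion} with one bundle, each bundle of the partition contributes at least $3J$ to $W$, and hence exactly $3J$. Its value is $3J$ plus its number of fours, so it has at least $J-1$ fours. A four contributes three to $W$ and every large good contributes at least two, so the bundle has at most $J$ large goods. Thus $Z\le kJ\le k(q-1)$, a contradiction.

All the inequalities survive, and Lemma~\ref{lem:criterion} shows that $B$ is safe.
\end{proof}

\subsection{The Lower Valuations}\label{app:lower}

Assume that the agent is not greedy. By Lemma~\ref{lem:change} her valuation is not factored. So her large values lie in $\{d,d+1\}$, or they lie in $\{2,3,4\}$ and the value $3$ occurs. In both cases consecutive large goods differ by at most one. Write the number of large goods as $(q-1)k+\zeta$ with $1\le\zeta\le k$. This $q$ will be her final block.

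\paragraph{Tight bundles are safe.}
Let $B$ be a tight member of $\cC_p$, with $p\le q$. Some bundle of a $k$-partition at $t$ contains $p$ goods of $[(p-1)k+1]$, so $R_p$ is safe. If $B\ne R_p$, its successor is worth at most $t-1$ and at least $v(B)-1$. Hence $v(B)\le t$, and Lemma~\ref{lem:removal} applies. It follows that the agent is ready if $T_q$ is acceptable.

\paragraph{The greedy run.}
The \emph{range} of a block is the difference between its first and last values. Suppose that the loads differ by at most two at the start of a block. Large goods are worth at least two, so the greedy rule can give the block's large goods to distinct bundles, in increasing order of load. If the whole block is large, better goods have gone to lighter bundles. Any two loads then differ by at most the larger of the previous maximum difference and the block's range, and this is again at most two. We use this run, in which each bundle takes one good from each of the first $q-1$ blocks and at most one large good from block $q$.

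Put $f=v(k)+v(2k)+\dots+v((q-1)k)$ and $u=v((q-1)k+1)$, so that $v(T_q)=f+u$. The ranges of the first $q-1$ blocks sum to at most $v(1)-u$. Hence the loads after these blocks lie between $f$ and $f+v(1)-u$. After all large goods, they are at most $f+v(1)$.

The total value is at least $kt$ and some final load is below $t$, so another final load is at least $t+1$. A good that is not large is only ever added to a load below $t$. Thus this bundle reaches $t+1$ with large goods alone, and $t\le f+v(1)-1$. If $t\le f+u$, the agent is ready. Otherwise
\[
v(1)=4,\qquad u=2,\qquad t=f+3,
\]
and we show that she is critical.

Some bundle has load $f+2$ after $q-1$ blocks and then receives a two. Its load was least at that moment, so after the large goods all loads lie in $\{t-1,t,t+1\}$. Let $D$ bundles have load $t-1$, let $E$ have load $t+1$, and let $c$ be the number of ones. The failure of the greedy rule and the total value give
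\begin{equation}\label{eq:DE}
c<D\le E+c.
\end{equation}
Since the load $f+2$ occurs, the ranges of the first $q-1$ blocks sum to exactly two.

Suppose that one block has range two. It contains all the threes, so $f$ is even, $t$ is odd, and each greedy bundle has at most one three. Weight each good by $\lceil v(g)/2\rceil$. A bundle of load $t-1$ has weight $(t-1)/2$, and the other bundles have weight $(t+1)/2$. Including the ones, the total weight is $k(t+1)/2-D+c<k(t+1)/2$. But every bundle worth at least $t$ has weight at least $(t+1)/2$. This contradicts the existence of a $k$-partition at $t$.

\paragraph{The critical case.}
Hence two blocks have range one. One holds fours and threes, and a later one holds threes and twos. The loads after $q-1$ blocks differ by at most one, so they equal $f+1$ or $f+2$. Call a bundle \emph{single} or \emph{double} according to whether it receives the higher value in one or in both of these two blocks. Each of the two blocks also contains its lower value, so singles of both kinds exist.

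The twos of block $q$ go to singles first, and some double receives one. So every single ends at exactly $t$. The $E$ bundles of load $t+1$ are the doubles with a good of block $q$. The $D=k-\zeta$ bundles of load $t-1$ are the doubles without one. By \eqref{eq:DE}, $\zeta<k$ and all goods of rank at least $qk$ are worthless. Property (C2) holds because $\gamma_k(v,[(q-1)k])=f+1=t-2$.

For (C3), let $\zeta<h\le k$, and discard $k-h$ of the bundles of load $t-1$. Each of them holds a good of the highest value in each of the first $q-1$ blocks. So the remaining $h$ bundles hold a copy of the last $h$ goods of each such block, together with the $\zeta$ twos of block $q$. Of these bundles, $h-\zeta$ have load $t-1$. The first $h$ goods of block $q$ include $\min\{c,h-\zeta\}$ ones, which we give to distinct such bundles. At most $D-c\le E$ bundles remain at $t-1$. Pair them with distinct bundles of load $t+1$. Both bundles in a pair are doubles, so the first contains a three and the second a four. Exchanging these goods brings both to $t$. Any set as in (C3) contains, good for good, replacements at least as valuable as the goods used. This proves (C3).

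For $h=k$, this construction gives a $k$-partition at $t$ in which the singles are unchanged. If block $j<q$ has range one, then $T_q^j$ is a copy of a single, so it is acceptable and safe. It follows that $T_q$ is safe. Every other $T_q^j$ is a copy of $T_q$, and is safe too. For $p<q$ we have $T_p\subseteq T_q^p$. For $p>q$, all goods of $T_p\setminus T_q$ are worthless. Thus (C1) holds.

\subsection{The Higher Classes}

Now let $v\in\cL$ be arbitrary. Its higher goods have exact change. By Lemma~\ref{lem:change}, a greedy assignment of any initial segment of them extends to a $k$-partition at $t$.

Suppose first that some class of equal higher goods ends at a rank not divisible by $k$. Let $\ell k+r$, with $0<r<k$, be the first such rank, and let $H$ be its value. Each of the first $\ell$ blocks is constant. On $[\ell k+r]$, the greedy rule gives every bundle one good of each of these blocks, of total value $f_0$, and gives $r$ bundles an extra good worth $H$. Extend this to a $k$-partition at $t$. The later goods total at most $H$, so a bundle without an extra good is worth at most $f_0+H$. Hence $v(T_{\ell+1})=f_0+H\ge t$. A bundle with an extra good contains a copy of $T_p$ for every $p\le\ell+1$, so all members of the chains $\cC_p$ are safe. The agent is ready with final block $\ell+1$.

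Otherwise the higher goods fill $\ell\ge0$ constant blocks. The greedy rule gives every bundle one good of each, of total value $f_0$. So the lower part has a $k$-partition at $t-f_0$, and the greedy share is $f_0$ plus that of the lower part. If the agent is not greedy, apply Section~\ref{app:lower} to the lower part with target $t-f_0$, and increase the final block by $\ell$.

A safe lower bundle stays safe when one good of each higher block is added. For $p\le\ell$, the bundle $T_p$ has at most one good from each higher block and no others, so it is safe. For $p>\ell$, the chain $\cC_p$ begins with the members of the lower chain $\cC_{p-\ell}$, each joined with $\{k,\dots,\ell k\}$. The last of these bundles is safe, and hence so is every later member of $\cC_p$. Thus an agent who is ready for her lower part is ready. If she is critical for her lower part, then (C1)--(C3) carry over by adding one good of each higher block to each bundle. Here we note that, for $j\le\ell$, the bundle $T_q^j$ is a copy of $T_q$. This completes the proof of Lemma~\ref{lem:kinds}.\qed

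\end{document}
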